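# The LeadingOnes problem and the arity of unbiased operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare unbiased variation operators of arity two and arity three on the LeadingOnes problem. Let $\mathsf C_k(n)$ denote the $k$-ary unbiased black-box complexity of this problem on the $n$-cube. We show that $\mathsf C_2(n)=\Omega(n\log n/\log\log n)$. The previous lower bound was $\Omega(n\log\log n)$, and the known upper bound is $O(n\log n)$. We also show that $\mathsf C_k(n)=\Theta(n\log\log n)$ for all $k\ge 3$; here the previous upper bound was $O(n\log n/\log\log n)$. Thus three parents are asymptotically more powerful than two, which answers a question of Doerr and Winzen.

## 1 Introduction

Black-box complexity was introduced in [9] to measure how many function evaluations a search heuristic needs. The unbiased model was introduced in [12]. In this model each new search point is obtained from at most $k$ earlier points, by an operator that respects the automorphisms of the hypercube. The case $k=1$ describes mutation, and the case $k=2$ includes uniform crossover. The influence of $k$ is studied in [3, 4, 5, 6], and a survey is given in [7].

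A standard test case is LeadingOnes. Write $\mathsf C_k(n)$ for its $k$-ary unbiased complexity. By [12] we have $\mathsf C_1(n)=\Theta(n^2)$. By [1] the complexity for unrestricted algorithms is $\Theta(n\log\log n)$. The table below shows the best earlier bounds that we know for $k\ge2$ (see [7] and [8, Table 1]), together with our results.

| arity | earlier lower bound | earlier upper bound | this paper |
|---|---|---|---|
| $k=2$ | $\Omega(n\log\log n)$ [1] | $O(n\log n)$ [4] | $\Omega(n\log n/\log\log n)$ |
| $k\ge3$ | $\Omega(n\log\log n)$ [1] | $O(n\log n/\log\log n)$ [5] | $\Theta(n\log\log n)$ |

Doerr and Winzen [5, Section 6] asked whether the gap between arities two and three is real. We show that it is, and that $\mathsf C_2(n)/\mathsf C_3(n)=(\log n)^{1-o(1)}$. We determine the order of $\mathsf C_k(n)$ for every $k\geq 3$. For $k=2$ a factor $\log\log n$ remains undetermined.

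Let us outline the lower bound. A binary unbiased operator is constant on the orbits of triples of vertices, and these orbits are described by their profiles. From this description we find that the expected value of a bit of the child is a linear function of the bits of the parents. Consequently each bit can be traced backward through the run by a random walk, called a lineage. This is the duality for the voter model [11]. The occupation probabilities of a lineage correspond to the long-term genetic contributions of [15].

Next, we consider a window of $N$ consecutive positions, where $N$ is a small power of $n$. Suppose that the algorithm passes the window in $T$ steps. Using lineages, we display a system of fair bets on the bits of the children that multiplies the initial capital by $\exp(\Omega(N\log n))$. The bets depend on the future of the run. By the martingale principle of Ville [14], such a profit requires $\Omega(N\log n)$ bits of advice about the future.

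Next, we show that $O(T\log\log n+N)$ bits of advice are enough to imitate the bets. The reason is that the occupation probabilities of different lineages are locally almost proportional, so their ratios rarely have to be transmitted. This step is similar in spirit to Blackwell's decomposition of inhomogeneous Markov chains [2]. Comparing the two estimates gives the lower bound on $T$.

Finally, we give an algorithm of arity three. It uses the candidate sets and the doubly exponential block sizes of [1], and it stores sets as differences of search points, as in [4, 5].

Our main results are Theorems 10.4, 11.4 and Corollary 11.5.

## 2 Preliminaries

We first fix some notation. Logarithms are natural, $n$ is sufficiently large, and all implied constants are absolute. Write $[n]=\{1,\ldots,n\}$ and $X=\{0,1\}^n$. Let $G$ denote the automorphism group of the hypercube on $X$.

**Definition 2.1.** For $z\in X$ and a permutation $\pi$ of $[n]$, the *LeadingOnes function* $f=f_{z,\pi}$ sends $x\in X$ to the largest $j\in\{0,\ldots,n\}$ such that $x,z$ agree at $\pi(1),\ldots,\pi(j)$.

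**Definition 2.2.** (See [12].) A *$k$-ary unbiased operator* assigns to each $k$-tuple in $X$ a probability distribution on $X$, in a $G$-equivariant way. A *$k$-ary unbiased algorithm* first queries a uniformly random $x_1\in X$. At step $t\ge2$ it uses $f(x_1),\ldots,f(x_{t-1})$ and its own random choices to select such an operator and $k$ earlier points. It samples $x_t$ from the resulting distribution and queries $f(x_t)$. The *runtime* is the first $t$ such that $x_t=z$. Let $\mathsf C_k(n)$ denote the infimum, over these algorithms, of the worst-case expected runtime.

The group $G$ is transitive on the functions $f_{z,\pi}$, so the distribution of the runtime does not depend on $(z,\pi)$.

**Lemma 2.3.** (See [10].) *Let $Z$ be a sum of $r$ numbers in $[-1,1]$ that are independent, or sampled without replacement from a fixed list. Then $\Pr(|Z-\mathbb EZ|\ge\lambda)\le2\exp(-\lambda^2/2r)$ for $\lambda>0$.*

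In Sections 3–10 we fix a binary unbiased algorithm, which we may assume never stops, and we take $(z,\pi)$ uniformly at random.

## 3 Profiles and binary operators

The *profile* of a triple in $X$ counts the positions of four kinds: those where all three points agree, and those where the first, second, or third point differs from the other two. Two triples lie in the same $G$-orbit exactly when their profiles are equal [13, Section 17].

**Lemma 3.1.** (Compare [3, Section 2].) *Let $x_u,x_v$ be the parents at step $t$, and let $d$ be their distance. Then $x_t$ can be generated as follows. First choose integers $j,j'$ at random. Then flip in $x_u$ a uniform $j$-subset of the positions where the parents agree, and independently a uniform $j'$-subset of the positions where they differ.*

*Proof.* Given the parents, the profile of $(x_u,x_v,x_t)$ is determined by $(j,j')$. By equivariance, children with the same $(j,j')$ are equally likely. ∎

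Call $(u,v,d,j,j')$ the *record* of step $t$. Let $\mathcal F_{t-1}$ denote the $\sigma$-field generated by $z,\pi,x_1,\ldots,x_{t-1}$ and the records of the steps up to and including $t$.

**Definition 3.2.** A *literal* is a nonzero integer. For $i\in[n]$ and $t\ge1$, put $c_i(t)=1$ if $x_t,z$ agree at $i$, and $c_i(t)=0$ otherwise. Put $c_i(-t)=1-c_i(t)$. For a set $S$ of literals put $c_i(S)=\prod_{\ell\in S}c_i(\ell)$. For $t\geq 2$ define
$$p_{ti}=\Pr(c_i(t)=1\mid\mathcal F_{t-1}),\qquad \xi_{ti}=c_i(t)-p_{ti},\qquad \sigma_{ti}^2=p_{ti}(1-p_{ti}).$$

**Lemma 3.3.** *The record of step $t$ determines a probability distribution $K_t$ on $\{\pm u,\pm v\}$ such that*
$$p_{ti}=\sum_\ell K_t(\ell)\,c_i(\ell)\qquad (i\in[n]).$$

*Proof.* Put $\alpha=j/(n-d)$ and $\beta=j'/d$, where $0/0=0$. Give $u,v,-u,-v$ the masses
$$(1-\alpha)(1-\beta),\qquad(1-\alpha)\beta,\qquad\alpha\beta,\qquad\alpha(1-\beta),$$
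adding masses if $u=v$. Where the parents agree, a literal drawn from $K_t$ differs in value from $u$ with probability $\alpha$. Where they differ, this probability is $\beta$. Now use Lemma 3.1. ∎

## 4 The score of an array

In this section we consider bets on the bits $c_i(t)$. For $0\le p\le1$ define the convex function
$$\psi_p(\theta)=\log(1-p+pe^\theta)-p\theta.$$

**Lemma 4.1.** *With $\sigma^2=p(1-p)$, the following hold:*

(i) $\psi_p(\theta)\le\sigma^2\theta^2$ *for* $|\theta|\le1$;

(ii) $\psi_p(\theta)-\frac32\psi_p(2\theta/3)\ge\sigma^2\min(\theta^2,1)/17$ *for all real* $\theta$.

*Proof.* (i) The function $\psi_p$ is the logarithm of the moment generating function of a centered Bernoulli variable. Use $e^s\le1+s+s^2$ for $|s|\le1$.

(ii) The left side vanishes at $0$, and its derivative $\psi_p'(\theta)-\psi_p'(2\theta/3)$ has the sign of $\theta$. We have $\psi_p''(s)=\sigma^2e^s/(1-p+pe^s)^2\ge\sigma^2e^{-|s|}$. So for $|\theta|\le1$ this derivative has absolute value at least $\sigma^2|\theta|/(3e)$. Integrate, and note that $6e<17$. ∎

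**Definition 4.2.** An *array* is a family of real numbers $\theta_{ti}$ $(2\le t\le n^2,\ i\in[n])$. Its *score* is
$$\Sigma(\theta)=\sum_{t,i}\bigl(\theta_{ti}\xi_{ti}-\psi_{p_{ti}}(\theta_{ti})\bigr).$$
A *rule* assigns to each finite binary string, called the *advice*, a random array in which each $\theta_{ti}$ is $\mathcal F_{t-1}$-measurable.

Entries of an array that we do not specify are zero. A rule also outputs zero whenever its advice cannot be interpreted.

**Proposition 4.3.** *Fix a rule. With probability at least $1-2n^{-2}$, for all $L$ and all advice strings of length $L$, the corresponding array has score at most $3L+4\log n$.*

*Proof.* Fix the advice and a step $t$, and condition on $\mathcal F_{t-1}$. Let $D$ be one of the two sets of positions in Lemma 3.1, let $Q$ be its flipped subset, and put $p=|Q|/|D|$. A summand of the score is unchanged by the substitution $(c,p,\theta)\mapsto(1-c,1-p,-\theta)$. So we may assume that $c_i(t)$ is the indicator of $i\in Q$. The exponential of the $i$th summand is
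$$Z_i=\frac{1+(e^{\theta_{ti}}-1)c_i(t)}{1+(e^{\theta_{ti}}-1)p}.$$
We have $\Pr(A\subseteq Q)\le p^{|A|}$ for $A\subseteq D$. Expanding the numerators, we find that the product of the $Z_i$ with $\theta_{ti}\ge0$ has mean at most $1$. Using $D\setminus Q$ in place of $Q$, the same holds for the product of the remaining $Z_i$. By the Cauchy–Schwarz inequality, $\prod_{i\in D}Z_i^{1/2}$ has mean at most $1$.

The two flipped subsets are independent, so induction on $t$ gives $\mathbb E\,e^{\Sigma/2}\le1$. By Markov's inequality, the total failure probability is at most $n^{-2}\sum_L2^Le^{-3L/2}\le2n^{-2}$. ∎

The bound holds for all advice strings at once. We may therefore choose the advice after seeing the whole run.

## 5 Windows

We now divide the positions into windows. We have not tried to optimize the following parameters:
$$B=\lfloor n^{1/10000}\rfloor,\qquad N=B^{600},\qquad m=N/B,\qquad \eta=B^{-400}.$$

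**Definition 5.1.** A *window* is a set $\{\pi(n_0+1),\ldots,\pi(n_0+N)\}$, where $n_0$ is a fixed integer with $n/4\le n_0\le3n/4-N$. For $0\le b\le B$ let $\tau_b$ be the first $t$ such that $f(x_t)\ge n_0+bm$. For $0\le b<B$ put
$$I_b=\{\pi(j):n_0+bm<j\le n_0+(b+1)m\}.$$
Let $J_0$ and $J_1$ consist of the first and the last $\lfloor n/4\rfloor$ positions in the order $\pi$. We write $\langle\,\cdot\,\rangle_A$ for the average over $i\in A$.

**Lemma 5.2.** *For a given window, the following hold with probability at least $1-n^{-2}$.*

(i) *For $2\le t\le n^2$, for $A\in\{J_0,J_1\}$, and for every set $S$ of at most $B$ literals of absolute value less than $t$,*
$$|\langle c_i(S)\xi_{ti}\rangle_A|\le n^{-1/3}.$$

(ii) *For $b<B$ with $\tau_b\le n^2$, we have $\langle c_i(-\tau_b)\rangle_{I_b}\ge1/3$.*

(iii) *For $b<B$ with $\tau_b\le n^2$, and for every set $S$ of at most $B+1$ literals of absolute value at most $\tau_b$,*
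$$\langle c_i(S)\rangle_{I_b}\le\langle c_i(S)\rangle_{J_1}+1/B.$$

*Proof.* There are $n^{O(B)}$ inequalities in all, so it suffices to show that each fails with probability $\exp(-\Omega(B^2))$.

(i) Given $\mathcal F_{t-1}$, the sum $\sum_{i\in A}c_i(S)\xi_{ti}$ is the total of two centered sums sampled without replacement. By Lemma 2.3 the failure probability is $\exp(-\Omega(n^{1/3}))$.

(ii), (iii) Condition on $\tau_b$, on $x_1,\ldots,x_{\tau_b}$, on $\pi(1),\ldots,\pi(n_0+bm)$, and on the bits of $z$ at these positions. These data determine the values of $f$ seen before step $\tau_b$. Hence the remaining parts of $z$ and $\pi$ are uniform and independent. In particular the bits $c_i(\tau_b)$ with $i\in I_b$ are independent and fair, which gives (ii). Condition also on $z$. Each of $I_b,J_1$ is a uniform subset, of size at least $m$, of the remaining positions. Lemma 2.3 gives (iii) with failure probability $\exp(-\Omega(m/B^2))$. ∎

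From now until Proposition 10.3, we fix a window and a run for which (i)–(iii) hold, and we assume that
$$\tau_B\le n^2,\qquad T:=\tau_B-\tau_0\le N\log n. \tag{1}$$
Note that $T\le B^{601}$. By (ii) we have $\tau_0<\tau_1<\cdots<\tau_B$.

## 6 The lineages $Y^1,\ldots,Y^B$

With the run fixed, we bring in some auxiliary randomness, for which we write $\mathbf P$ and $\mathbf E$.

**Definition 6.1.** For $\tau_0<t\le\tau_B$ draw independent literals $\omega_t$ with distributions $K_t$. A *lineage* is a sequence of literals $Y_t$ with $|Y_t|\le t$, indexed by decreasing $t$, such that
$$Y_{t-1}=\begin{cases}\omega_t&\text{if }Y_t=t,\\-\omega_t&\text{if }Y_t=-t,\\Y_t&\text{otherwise.}\end{cases}$$
For $1\le b\le B$ let $Y^b$ be the lineage that starts at time $\tau_B$ from the literal $\tau_b$. For $0\le b<B$ put
$$S^b_t=\{Y^{b+1}_t,\ldots,Y^B_t\},\qquad g^b_t(i)=\mathbf E\,c_i(S^b_t).$$

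**Lemma 6.2.** *Let $S$ be a set of literals of absolute value at most $t$, and let $S'$ be its image after step $t$ is traced backward. View $c_i(S)$ as an affine function of the bit $c_i(t)$. Then $\mathbf E\,c_i(S')$ is the value of this function at $p_{ti}$. Consequently $c_i(S)-\mathbf E\,c_i(S')$ is either $0$ or $\pm c_i(S\setminus\{t,-t\})\,\xi_{ti}$.*

*Proof.* We obtain $c_i(S')$ from $c_i(S)$ by substituting $c_i(\omega_t)$ for $c_i(t)$. By Lemma 3.3, $\mathbf E\,c_i(\omega_t)=p_{ti}$. ∎

Let $I$ be the union over $b$ of the sets $\{i\in I_b:c_i(\tau_b)=0\}$. By Lemma 5.2(ii), $|I|\ge N/3$. For $i\in I\cap I_b$ abbreviate $\tau(i)=\tau_b$ and $g_t(i)=g_t^b(i)$. Note that $g_{\tau_B}(i)=1$.

**Proposition 6.3.** *We have*
$$\sum_{i\in I}\log\frac{g_{\tau_B}(i)+1/B}{g_{\tau(i)}(i)+1/B}\ge\frac N3\log\frac B{10}.$$

*Proof.* Apply Lemma 5.2(iii). Then apply Lemmas 6.2 and 5.2(i) at each step after $\tau_b$. Since $Tn^{-1/3}\le1/B$, we obtain
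$$\langle c_i(-\tau_b)g^b_{\tau_b}(i)\rangle_{I_b}\le\langle c_i(-\tau_b)g^b_{\tau_b}(i)\rangle_{J_1}+\frac1B\le\langle c_i(-\tau_b)c_i(\tau_{b+1})\cdots c_i(\tau_B)\rangle_{J_1}+\frac2B.$$
For each $i$, the last product is nonzero for at most one $b$. Summing over $b$ gives $\sum_{i\in I}g_{\tau(i)}(i)\le3m$. So the average of $g_{\tau(i)}(i)+1/B$ over $I$ is at most $10/B$. The result follows from Jensen's inequality. ∎

Next we show that the lineages almost never visit one of the two literals $\pm t$. Put $\phi(\ell)=\langle1-c_i(\ell)\rangle_{J_0}$, and call $\ell$ *bad* whenever $\phi(\ell)\ge1/2$. Since $\phi(\ell)+\phi(-\ell)=1$, we may choose $\ell_t\in\{t,-t\}$ such that $-\ell_t$ is bad.

**Lemma 6.4.** *For $1\le b\le B$ and $\tau_0\le t\le\tau_B$ we have $\mathbf P(Y^b_t\text{ is bad})\le2Tn^{-1/3}$.*

*Proof.* We have $\phi(\tau_b)=0$. By Lemmas 6.2 and 5.2(i), $\mathbf E\,\phi(Y_t^b)\le Tn^{-1/3}$. Apply Markov's inequality. ∎

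## 7 Epochs and the array $\theta$

We next cut the time interval into pieces on which the lineages rarely meet. We then restate Proposition 6.3 as a lower bound on a score.

Let $D_t$ be the number of distinct values among $|Y_t^1|,\ldots,|Y_t^B|$. We have $D_{t-1}\le D_t$, so the numbers $\kappa_t=\mathbf P(D_{t-1}<D_t)$ have sum at most $B$.

**Lemma 7.1.** *The interval $(\tau_0,\tau_B]$ can be partitioned into at most $2B^7$ intervals $(a,a']$, called* epochs, *such that $\mathbf P(D_{a+1}<D_{a'})\le B^{-6}$.*

*Proof.* Work downward from $\tau_B$. Given $a'$, take the least $a\ge\tau_0$ such that $\sum_{a+2\le t\le a'}\kappa_t\le B^{-6}$. Then $a<a'$. Unless $a=\tau_0$, we have $\sum_{a<t\le a'}\kappa_t>B^{-6}$. ∎

A *sample* for the epoch $(a,a']$ is a list of $B^{17}$ possible values of the tuple $(Y^1_{a'},\ldots,Y^B_{a'})$. Let $\mathbf P^*$ be the law of the lineages when they start at time $a'$ from a uniformly chosen tuple of the sample. Define $g^*_t(i)$ like $g_t(i)$, with $\mathbf P^*$ in place of $\mathbf P$.

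Let $\mathcal Y$ be the set of literals in the sample, and put $M=|\mathcal Y|\le B^{18}$. For $y\in\mathcal Y$ let $w^y_t(\ell)$ be the probability that the lineage starting from $y$ at time $a'$ is at $\ell$ at time $t$. Call $w^y$ the *flow* of $y$. Put $W_t=\sum_yw^y_t$, a measure of total mass $M$.

**Lemma 7.2.** *Each epoch has a sample such that:*

(i) $|g_t^*(i)-g_t(i)|\le B^{-8}$ *for $i\in I$ and $a\le t\le a'$;*

(ii) $\mathbf P^*(D_{a+1}<D_{a'})\le4B^{-6}$;

(iii) $W_t(\ell)\le\eta$ *for $a<t\le a'$ and all bad $\ell$.*

*Proof.* Draw the tuples independently under $\mathbf P$. By Lemma 2.3, (i) fails with probability at most $2N(T+1)e^{-B/2}=o(1)$. By Markov's inequality, (ii) fails with probability at most $1/4$. By Lemma 6.4, the sum of the numbers in (iii) has mean at most $2B^{18}T^2n^{-1/3}=o(\eta)$. ∎

We fix such a sample for each epoch. By (iii), no literal in $\mathcal Y$ is bad. So distinct literals in $\mathcal Y$ have distinct absolute values.

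**Definition 7.3.** Let $i\in I$ and $\tau(i)<t\le\tau_B$, and use the sample of the epoch containing $t$. Let $\Gamma_0,\Gamma_1$ be the values of $g^*_t(i)$ when $c_i(\ell_t)$ is set to $0,1$ respectively and the earlier bits are kept. Define
$$\theta_{ti}=\operatorname{sgn}(\ell_t)\log\frac{\Gamma_1+1/B}{\Gamma_0+1/B}.$$

**Proposition 7.4.** *We have $\Sigma(\theta)\ge\frac N3\log\frac B{10}-4N$.*

*Proof.* By Lemma 6.2, the $(t,i)$-summand of the score is
$$\log\frac{g^*_t(i)+1/B}{g^*_{t-1}(i)+1/B}.$$
For fixed $i$ these summands telescope within each epoch. By Lemma 7.2(i), replacing $g^*$ by $g$ at the two ends costs at most $2B^{-7}$. Now use Lemma 7.1 and Proposition 6.3. ∎

## 8 A short description of the flows

To compute $\theta$ exactly, one could supply the records of all $T$ steps. This takes order $T\log n$ bits, which is too many. In this section we give a much shorter description of the flows.

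Put $\varepsilon=B^{-42}$ and $\delta=(\log n)^{-3}$, and fix an epoch $(a,a']$.

**Definition 8.1.** A *site* is a pair $s=(t,\ell)$ with $a<t\le a'$ and $|\ell|\le t$. Write $w^y(s)=w^y_t(\ell)$ and $W(s)=W_t(\ell)$. Call $s$ *heavy* if $W(s)\ge\eta$, and *light* otherwise. If $W(s)>0$, the *type* of $s$ is the probability vector
$$q(s)=\bigl(w^y(s)/W(s)\bigr)_{y\in\mathcal Y}.$$
For $t\ge a+2$, the *successor* $s'$ of $s$ is the site at time $t-1$ to which a lineage at $s$ moves. Such a site $s$ is *active* if $|\ell|$ equals $t$ or the index of a parent of $x_t$.

There are at most $6T$ active sites. A site at time $t\geq a+2$ that is not active has the same flows as its successor.

Draw $\upsilon$ uniformly from $[0,1)$. Define the *label* of $s$ to be the vector with entries $\varepsilon\lfloor q^y(s)/\varepsilon+\upsilon\rfloor$. These entries are nonnegative and within $\varepsilon$ of those of $q(s)$. Two types $q,q'$ get different labels with probability at most $\|q-q'\|_1/\varepsilon$.

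Consider the following procedure, which runs forward in time. The sites at time $a+1$ store the zero vector. Each later site stores the vector held by its successor. Whenever a heavy site would store something other than its label, we make a *correction* and store the label instead.

**Lemma 8.2.** *For some choice of $\upsilon$ and of the $\omega_t$, the procedure makes $O(B^{561})$ corrections.*

*Proof.* The type of a site $s_0$ at time $t-1$ is the weighted mean of the types of the sites $s$ at time $t$, with weights $W(s)\mathbf P(s'=s_0)$. Let $\Phi_t$ be the sum of $W(s)\|q(s)\|_2^2$ over the sites at time $t$. Then $0\le\Phi_t\le M$, and
$$\Phi_t-\Phi_{t-1}=\sum_{s\text{ at time }t}W(s)\,\mathbf E\|q(s)-q(s')\|_2^2.$$
Summing over $t$ and using $\|\cdot\|_1^2\le M\|\cdot\|_2^2$, we get
$$\sum_{s\text{ active}}W(s)\,\mathbf E\|q(s)-q(s')\|_1^2\le M^2. \tag{2}$$

From each heavy site, follow successors until reaching another heavy site or time $a+1$. Call this path its *trail*. A heavy site can need a correction only in three cases: it lies at time $a+1$; its trail ends at a light site at time $a+1$; or the label changes along its trail.

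Put $\lambda(s)=1$ for heavy $s$. For light $s$, let $\lambda(s)$ be the expected number of trails that contain $s$. For a light site $s_0$ we have $\lambda(s_0)=\sum_s\lambda(s)\mathbf P(s'=s_0)$. By downward induction on time, $\lambda(s)\le\min(1,W(s)/\eta)$.

The successor of $s$ is independent of which trails reach $s$. So by the Cauchy–Schwarz inequality and (2), the expected number of corrections is at most
$$\frac M\eta+\frac1\varepsilon\sum_{s\text{ active}}\lambda(s)\,\mathbf E\|q(s)-q(s')\|_1\le\frac M\eta+\frac M\varepsilon\sqrt{\frac{6T}\eta}=O(B^{561}).\qquad∎$$

For $y\in\mathcal Y$, $t\in(a,a']$ and $i$ in the window, define
$$U^y_{ti}=\sum_{|\ell|<t}w_t^y(\ell)c_i(\ell),\qquad V^y_{ti}=1-U^y_{ti}.$$
Thus $V^y_{ti}$ is the $w^y_t$-mass of the literals $\ell$ such that $|\ell|=t$ or $c_i(\ell)=0$. We say that $\hat r$ *approximates $r$ with error $\lambda$* whenever $\hat r\ge0$ and $|\hat r-r|\le\delta r+\lambda$.

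**Proposition 8.3.** *There is an advice string of length $O(T\log\log n+N)$ with the following property. For $\tau_0<t\le\tau_B$, a fixed procedure computes from this string and $\mathcal F_{t-1}$:*

(i) *the times $\tau_b$, the epochs, their samples, and $\ell_t$;*

(ii) *approximations $\hat w^y$ to $w^y_t(\ell_t)$ with error $\varepsilon W_t(\ell_t)+\eta$;*

(iii) *approximations $\hat U^y,\hat V^y$ to $U^y_{ti},V^y_{ti}$ with error $3B^{-24}$, for all $i$ in the window.*

*Proof.* The data (i) take $O(T+B^{26})$ bits. For each epoch we add three further parts.

*Weights of heavy sites.* We list the at most $M/\eta$ heavy sites at time $a+1$, and we state for each active site whether it is heavy. For each of these heavy sites we give $W(s)$, rounded down to an integer power of $1+\delta$. Since $\eta\le W(s)\le M$, this value takes $O(\log\log n)$ bits. The parents of $x_t$ are known from $\mathcal F_{t-1}$, so the active sites need not be named. The procedure now knows all heavy sites at time $t$ and their rounded weights. The total cost is $O(T\log\log n+N)$.

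*Labels of heavy sites.* We give the $\omega_t$ from Lemma 8.2, at two bits each. We also give the corrections, at $O(M\log n)$ bits each. The total cost is $O(T+B^{587})$. For a heavy site $s$, the rounded weight times the $y$-entry of the label approximates $w^y(s)$ with error $\varepsilon W(s)$. For a light site, $0$ approximates $w^y(s)$ with error $\eta$. This proves (ii). It also approximates the contributions of the heavy sites to $U^y_{ti},V^y_{ti}$ with error $\varepsilon M$.

*Contributions of light sites.* Between times $t$ and $t+1$, the contributions of the light sites to $U^y_{ti}$ and $V^y_{ti}$ change by at most $8\eta$. This is because only $\pm t$, $\pm(t+1)$ and four parent literals are affected. At time $a+1$, and then after every $\lfloor\varepsilon/8\eta\rfloor$ steps, we give for each $y$ a list of $B\varepsilon^{-2}$ literals sampled from $w^y_t$. By Lemma 2.3 the lists can be chosen so that the empirical frequencies estimate these contributions within $\varepsilon$, for all $i$ in the window. The estimates remain within $2\varepsilon$ until the next lists are given. There are $O(B^{243})$ such times in each epoch, and each costs $O(B^{104})$ bits. The total cost is $O(B^{354})$.

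Since $\varepsilon M+2\varepsilon\le3B^{-24}$, we obtain (iii). ∎

We call this string the *short advice*.

## 9 The array $\hat\theta$

We now use the short advice to imitate $\theta$. Let $i\in I\cap I_b$, and let $t>\tau_b$ lie in the epoch $(a,a']$. For a tuple in the sample, let $S$ be the set of its entries numbered $b+1,\ldots,B$. Averaging over the tuples, define
$$H_0=\mathbf E^*\prod_{y\in S}U^y_{ti},\qquad H_1=\mathbf E^*\sum_{y\in S}w_t^y(\ell_t)\prod_{y'\in S\setminus\{y\}}U^{y'}_{ti}.$$

Say that a *collision has occurred by time $t$* if two lineages with distinct starting literals have had the same absolute value at some time in $[t,a']$. On this event count the distinct starting literals whose lineage is at $\ell$ at time $t$; off this event count zero. Let $\mu'_t(\ell)$ be the mean of this count under $\mathbf P^*$. We have $\mu'_t\le W_t$. By Lemma 7.2(ii), $\mu_t'$ has total mass at most $4B^{-5}$.

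**Lemma 9.1.** *We have*
$$|\Gamma_0-H_0|\le4B^{-6}+\eta,\qquad|\Gamma_1-\Gamma_0-H_1|\le\mu'_t(\ell_t)+\eta.$$

*Proof.* Call $\ell$ *old and true* if $|\ell|<t$ and $c_i(\ell)=1$. Consider the lineages from $S$ at time $t$. Let $E_0$ be the event that all of them are at old and true literals. Let $E_1$ be the event that at least one is at $\ell_t$ and the rest are at old and true literals. By Lemma 7.2(iii), some lineage is at $-\ell_t$ with probability at most $\eta$. Therefore
$$\Gamma_1=\mathbf P^*(E_0)+\mathbf P^*(E_1),\qquad0\le\Gamma_0-\mathbf P^*(E_0)\le\eta.$$

Compare $\mathbf P^*$ with the system in which lineages with distinct starting literals use independent copies of the $\omega_t$. In that system $E_0$ has probability $H_0$. Moreover $H_1$ is the probability that $E_1$ holds with exactly one lineage at $\ell_t$.

The two systems have the same law up to the first collision. This gives the first inequality. After that collision each individual lineage follows the same Markov chain in both systems, so both systems give the same measure $\mu'_t$. Hence in either system, the event that a collision has occurred and some lineage is at $\ell_t$ has probability at most $\mu'_t(\ell_t)$. This gives the second inequality. ∎

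**Definition 9.2.** Obtain $\hat H_0,\hat H_1$ from $H_0,H_1$ by replacing $w^y_t(\ell_t)$ with $\hat w^y$, and $U^y_{ti}$ with $\hat U^y/(\hat U^y+\hat V^y)$. Define
$$\hat\theta_{ti}=\operatorname{sgn}(\ell_t)\log\Bigl(1+\frac{\hat H_1}{\hat H_0+1/B}\Bigr).$$
Also define, for all $t\in(a,a']$,
$$\mu_t=\mu_t'+B^{-23}W_t,\qquad\Delta_t=\mu_t(t)-\mu_t(-t),\qquad\zeta_t=B|\Delta_t|+B^2\eta.$$

The measure $\mu_t$ has total mass at most $\nu:=5B^{-5}$. In particular $\zeta_t=O(B^{-4})$.

**Proposition 9.3.** *We have*
$$|\theta_{ti}-\hat\theta_{ti}|=O\Bigl(\frac{\min(|\theta_{ti}|,1)}{\log^2n}+\zeta_t\Bigr).$$

*Proof.* Consider one factor $U=U^y_{ti}$, and put $V=1-U$. By Proposition 8.3(iii),
$$\frac{\hat U}{\hat U+\hat V}=U'+O(B^{-24}),\qquad\text{where } U'=\frac U{U+\gamma V}\text{ and }|\gamma-1|\le3\delta.$$
By concavity of $r\mapsto\log(1+r)$, we have $U^{1+3\delta}\le U'\le U^{1-3\delta}$. The same inequalities hold for products. Let $\Pi$ be a product of at most $B$ factors $U^y_{ti}$. Treating the cases $\Pi\ge1/n$ and $\Pi<1/n$ separately, we see that the replacement in Definition 9.2 changes $\Pi$ by $O(\Pi/\log^2n+B^{-23})$. By this and Proposition 8.3(ii),
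$$|\hat H_0-H_0|=O\Bigl(\frac{H_0}{\log^2n}+B^{-23}\Bigr),\qquad|\hat H_1-H_1|=O\Bigl(\frac{H_1}{\log^2n}+B^{-23}W_t(\ell_t)+B\eta\Bigr).$$
By Lemma 7.2(iii) we have $\mu_t(-\ell_t)\le2\eta$, so $\mu_t(\ell_t)\le|\Delta_t|+2\eta$. Put
$$\rho=\frac{\Gamma_1-\Gamma_0}{\Gamma_0+1/B},\qquad\hat\rho=\frac{\hat H_1}{\hat H_0+1/B}\ge0.$$
By Lemma 9.1, the two denominators agree up to a factor $1+O(\log^{-2}n)$, and
$$|\rho-\hat\rho|=O(\hat\rho/\log^2n+\zeta_t).$$
Dividing by $1+\hat\rho$ gives
$$|\theta_{ti}-\hat\theta_{ti}|=\Bigl|\log\frac{1+\rho}{1+\hat\rho}\Bigr|=O\Bigl(\frac{\min(|\hat\theta_{ti}|,1)}{\log^2n}+\zeta_t\Bigr).$$
By the triangle inequality, we may replace $\hat\theta_{ti}$ by $\theta_{ti}$ on the right. ∎

## 10 The lower bound for arity two

It remains to show that the difference between $\theta$ and $\hat\theta$ has little effect on the score. For this we use the *long advice*, which consists of the short advice and the records of the steps in $(\tau_0,\tau_B]$. Its length is $O(T\log n+N)$, and it determines the flows and the measures $\mu_t$.

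For $i$ in the window and $\tau_0<t\le\tau_B$, define
$$Z_{ti}=\sum_\ell\mu_t(\ell)c_i(\ell),\qquad\bar Z_{ti}=Z_{ti}-\Delta_t\xi_{ti},\qquad\chi_{ti}=-\frac{2\bar Z_{ti}\Delta_t+(1-2p_{ti})\Delta_t^2}{18\nu^2}.$$
Let $\bar\mu_t$ be the image of $\mu_t$ under one backward step of a lineage. By Lemma 3.3, $\bar Z_{ti}=\sum_\ell\bar\mu_t(\ell)c_i(\ell)$. So $\bar Z_{ti}$ does not involve $x_t$, and $0\le\bar Z_{ti}\le\nu$. Consequently $|\chi_{ti}|\le|\Delta_t|/(6\nu)\le1$.

Put $\Lambda=\log n$. One rule produces $\hat\theta/2$ from the short advice. Two further rules produce $\Lambda(\theta-\hat\theta)$ and $\chi$ from the long advice. These three rules depend only on $n$ and $n_0$. Through Proposition 10.3, we assume that the run satisfies the conclusion of Proposition 4.3 for each of them. Then
$$\Sigma(\hat\theta/2)\le O(T\log\log n+N),\qquad\Sigma(\Lambda(\theta-\hat\theta)),\ \Sigma(\chi)\le O(T\log n+N). \tag{3}$$

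**Lemma 10.1.** *Let $\mathcal E=\sum\Delta_t^2\sigma_{ti}^2$, summed over $i$ in the window and $\tau_0<t\le\tau_B$. Then $\mathcal E=O(N/B^3)$.*

*Proof.* Fix $i$ and an epoch. For $a+2\le t\le a'$ we have $\mu_{t-1}\ge\bar\mu_t$, because a collision by time $t$ is also a collision by time $t-1$. So $Z_{t-1,i}-\bar Z_{ti}$ lies between $0$ and the difference of the total masses of $\mu_{t-1}$ and $\mu_t$. These differences have sum at most $\nu$. Therefore
$$\sum_{a<t\le a'}(Z_{ti}^2-\bar Z_{ti}^2)\le Z_{a'i}^2+\sum_{a+2\le t\le a'}(Z_{t-1,i}^2-\bar Z_{ti}^2)\le3\nu^2.$$
Since $\xi_{ti}^2=\sigma_{ti}^2+(1-2p_{ti})\xi_{ti}$, we have
$$Z_{ti}^2-\bar Z_{ti}^2=\Delta_t^2\sigma_{ti}^2-18\nu^2\chi_{ti}\xi_{ti}.$$
Sum over the positions and the epochs. By Lemma 4.1(i),
$$\mathcal E\le6B^7N\nu^2+18\nu^2\sum\chi_{ti}\xi_{ti}\le6B^7N\nu^2+18\nu^2\Sigma(\chi)+\mathcal E/2.$$
The result follows from (1) and (3). ∎

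**Lemma 10.2.** *We have*
$$\Sigma(\theta)\le2\Sigma(\hat\theta/2)+\Lambda^{-1}\Sigma(\Lambda(\theta-\hat\theta))+O(N).$$

*Proof.* The terms that involve $\xi_{ti}$ cancel. Fix $(t,i)$, drop the subscripts, and put $d=\theta-\hat\theta$. The remaining contribution of $(t,i)$ to the difference of the scores is
$$2\psi(\hat\theta/2)+\Lambda^{-1}\psi(\Lambda d)-\psi(\theta). \tag{4}$$
By convexity, $2\psi(\hat\theta/2)\le\frac32\psi(2\theta/3)+\frac12\psi(-2d)$. By Proposition 9.3, $\Lambda|d|\le1$. So by Lemma 4.1 and Proposition 9.3, the expression (4) is at most
$$\sigma^2\Bigl((\Lambda+2)d^2-\frac{\min(\theta^2,1)}{17}\Bigr)\le O(\Lambda\sigma^2\zeta_t^2).$$
The sum over $(t,i)$ is $O(\Lambda B^2\mathcal E+\Lambda NTB^4\eta^2)$. By Lemma 10.1 this is $O(N)$. ∎

**Proposition 10.3.** *We have $T=\Omega(N\log n/\log\log n)$.*

*Proof.* By Proposition 7.4, Lemma 10.2 and (3),
$$\frac N3\log\frac B{10}\le O(T\log\log n+N).$$
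Now use $\log B=\Theta(\log n)$. ∎

**Theorem 10.4.** *There is an absolute constant $c>0$ with the following property. For every binary unbiased algorithm and every $(z,\pi)$, the runtime on $f_{z,\pi}$ is at least*
$$c\,\frac{n\log n}{\log\log n}$$
*with probability $1-O(1/n)$. In particular, $\mathsf C_2(n)=\Omega(n\log n/\log\log n)$.*

*Proof.* By Section 2 we may take $(z,\pi)$ uniformly at random. Choose at least $n/(3N)$ disjoint windows. With probability $1-O(1/n)$, each of them satisfies the conclusions of Lemma 5.2, and of Proposition 4.3 for its three rules.

Consider such a run. We may assume that its runtime is at most $n^2$. For each window, either $T>N\log n$ or Proposition 10.3 applies. The time intervals $(\tau_0,\tau_B]$ of different windows are disjoint. Summing their lengths gives the result. ∎

## 11 An algorithm of arity three

We now turn to upper bounds. In this section $(z,\pi)$ is fixed.

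For $x\in X$ and $A\subseteq[n]$, let $x\oplus A$ denote $x$ with the positions in $A$ flipped. Call $A$ *available* once $x_1\oplus A$ has been queried. Let $A,A'$ be available and let $x$ be an earlier point. Each of the following takes one query and an unbiased operator of arity at most three:

(i) making $[n]$, $A\cap A'$ or $A\setminus A'$ available;

(ii) querying $x\oplus A$;

(iii) making available a random subset of $A$, which contains each element independently with a prescribed probability.

A *state* is a triple $(j,x,F)$ such that $x$ has been queried, $f(x)\ge j$, and $F$ is an available set that contains none of $\pi(1),\ldots,\pi(j)$. Our first lemma removes a block of solved positions from $F$ at constant cost per position.

**Lemma 11.1.** *Let $(j,x,F)$ be a state, let $s\ge2$, and let $0\le h\le s$. Assume that $f(x)\ge j+h$ and $\pi(j+1),\ldots,\pi(j+h)\in F$. With $O(s)$ expected queries one can produce a state $(j+h,x,F')$ such that $F'\subseteq F$ and*
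$$\Pr(\pi(l)\in F\setminus F')\le s^{-4}\qquad(j+h<l\le n).$$

*Proof.* We describe one attempt. Put $F'=F$. Declare each $l\in(j,j+h]$ *open*, and put $A_l=F$ and $\rho_l=1$. While the number $r$ of open indices is positive, perform the following round.

1. Toss for each position an independent coin with success probability $1/(r+1)$. Let $Q$ be the set of successful positions in $F'$.
2. Put $l=f(x\oplus Q)+1$. If $l>j+h$, end the round. Otherwise the round is a *hit* for $l$; note that $\pi(l)\in Q$ and $l$ is open.
3. Replace $A_l$ by $A_l\cap Q$, and $\rho_l$ by $\rho_l/(r+1)$. If now $\rho_l\le s^{-5}$, close $l$ and replace $F'$ by $F'\setminus A_l$.

A round takes $O(1)$ queries. We always have $\pi(l)\in A_l$, so a completed attempt produces a state.

A hit for $l$ excludes from $A_l$ every $\pi(l')$ with $l'<l$. For $l'>l$, the coins of $\pi(l')$ in the hits for $l$ do not affect the course of the attempt before $l$ is closed. So $\pi(l')$ belongs to $A_l$ at its closing with probability at most $s^{-5}$. Hence with probability at least $1-s^{-3}\ge7/8$, no position with an open index is ever removed from $F'$. As long as none has been removed, each round is a hit with probability $1-(r/(r+1))^r\ge1/2$.

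An index that is closed while $r$ indices are open has received at most $1+5\log s/\log(r+1)$ hits. So the total number of hits needed to complete the attempt is at most
$$L=\sum_{r=1}^s\Bigl(1+\frac{5\log s}{\log(r+1)}\Bigr)=O(s).$$
Abandon the attempt after $\lceil8L\rceil$ rounds and start again. By Markov's inequality, each attempt is completed with probability at least $1/2$.

For $l'>j+h$, the coins of $\pi(l')$ never affect the course of any attempt. So in the completed attempt, $\pi(l')$ is removed with probability at most $hs^{-5}\le s^{-4}$. ∎

Put $s_d=2^{2^d}$, so that $s_{d+1}=s_d^2$.

**Definition 11.2.** We define procedures $\mathsf A_d$ for $d\ge0$. On a state $(j,x,F)$, the procedure $\mathsf A_d$ returns an integer $0\le h\le s_d$ and a point $x'$ such that $f(x')\ge j+h$ and $\pi(j+1),\ldots,\pi(j+h)\in F$.

(i) The procedure $\mathsf A_0$ queries $x\oplus F$. For $j<n$, exactly one of $f(x),f(x\oplus F)$ exceeds $j$ if and only if $\pi(j+1)\in F$. In that case it returns $h=1$ and the better point. Otherwise it returns $h=0$ and $x$.

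(ii) A *$d$-stage* calls $\mathsf A_d$ and then applies Lemma 11.1 to $(j,x',F)$ with $s=s_d$. It thereby passes to a new state.

(iii) The procedure $\mathsf A_{d+1}$ performs $s_d$ consecutive $d$-stages on a copy of its input state. It returns the total increase of $j$ and the last point.

Define the *yield* of a call of $\mathsf A_d$ to be $s_d$ if $z$ has been queried by the end of the call, and $h$ otherwise.

**Lemma 11.3.** *The following hold for a call of $\mathsf A_d$ on $(j,x,F)$:*

(i) *its expected number of queries is $O((d+1)s_d)$;*

(ii) *if $\pi(l)\in F$ for $j<l\le\min(n,j+s_d)$, then its expected yield is at least $s_d/6$.*

*Proof.* (i) Let $Q_d$ be the supremum of the expected cost over all states. By Lemma 11.1, $Q_{d+1}\le s_d(Q_d+O(s_d))$. Hence $Q_{d+1}/s_{d+1}\le Q_d/s_d+O(1)$.

(ii) We show by induction that the expected yield is at least $\gamma_ds_d$, where $\gamma_0=1/2$ and $\gamma_{d+1}=\gamma_d(1-1/s_d)$. This is clear for $d=0$.

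Consider a call of $\mathsf A_{d+1}$. By Lemma 11.1, the probability that one of its stages removes one of the next $s_d^2$ positions prematurely is at most $s_d\cdot s_d^2\cdot s_d^{-4}=1/s_d$. So each of its calls of $\mathsf A_d$ satisfies the hypothesis with probability at least $1-1/s_d$. The yield of $\mathsf A_{d+1}$ is at least the sum of the yields of these calls. This completes the induction. Finally,
$$\gamma_d\ge\tfrac12\cdot\tfrac12\cdot\tfrac34\cdot\tfrac{15}{16}\cdots>\tfrac16.\qquad∎$$

**Theorem 11.4.** *For every $k\ge3$ we have $\mathsf C_k(n)=\Theta(n\log\log n)$.*

*Proof.* By [1], every randomized algorithm needs $\Omega(n\log\log n)$ expected queries in the worst case to identify $(z,\pi)$. Once $z$ is known, $n$ further queries identify $\pi$. This gives the lower bound.

For the upper bound, take the least $d$ such that $s_d^2\ge n$, and put $s=s_d$. Then $\sqrt n\le s<n$ and $d=O(\log\log n)$. Starting from the state $(0,x_1,[n])$, perform $\lceil24n/s\rceil\le24s$ consecutive $d$-stages. By Lemmas 11.1 and 11.3(i), this takes $O(n\log\log n)$ expected queries.

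These stages remove some position prematurely with probability at most $24s\cdot n\cdot s^{-4}\le1/2$. By Lemma 11.3(ii), the sum of the yields of their calls of $\mathsf A_d$ has mean at least $2n$. This sum is always at most $25n$, and it is less than $n$ if $z$ has not been queried. So $z$ is queried with probability at least $1/25$. Repeat until this happens. ∎

**Corollary 11.5.** *For every $k\ge3$ we have $\mathsf C_2(n)/\mathsf C_k(n)=(\log n)^{1-o(1)}$.*

*Proof.* Combine Theorems 10.4 and 11.4 with the bound $\mathsf C_2(n)=O(n\log n)$ from [4, Theorem 14]. ∎

## 12 Directions for future research

We close with two open problems.

**Problem 12.1.** Decide whether $\mathsf C_2(n)=\Theta(n\log n)$. Our proof loses its factor $\log\log n$ at one place, namely the encoding of the weights of the heavy sites in Proposition 8.3.

**Problem 12.2.** The algorithm of Section 11 uses the exact values of $f$. The bound $O(n\log n/\log\log n)$ of [5] holds even for algorithms that see only the ranking of the search points. Determine the ternary unbiased complexity of LeadingOnes under that restriction.
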